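\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wind}{\operatorname{wind}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global sections on $L(p,1)$: a short proof]{A short proof of the existence of disk-like global surfaces of section on $L(p,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

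\begin{abstract}
We give a short proof of Schneider's theorem: every dynamically convex Reeb flow on $(L(p,1),\xi_{\rm std})$ has a $p$-unknotted closed orbit $P$, with $\mu_{CZ}(P^p)=3$, that binds a rational open book whose pages are disk-like global surfaces of section. The orbit is found on $S^3$, by stretching lines of $\CP^2$ through a generic fixed point of the $\Z_p$-action. It is symmetric because two lines have intersection number one. No multiply covered curve has to be studied, and the almost complex structure need not be generic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Poincar\'e and Birkhoff, global surfaces of section have been used to turn questions about a flow on a three-dimensional energy level into questions about an area-preserving map. Hofer, Wysocki and Zehnder \cite{HWZ98} proved that a dynamically convex Reeb flow on the tight $3$-sphere always has one: a disk, bounded by an orbit of Conley--Zehnder index $3$. Hryniewicz and Salom\~ao \cite{HS} obtained the analogous statement on $\R P^3=L(2,1)$, and Schneider \cite{Sch} extended it to all the lens spaces $L(p,1)$. Shibata \cite{Shi} later approached $L(p,p-1)$, including $L(2,1)$, through embedded contact homology, under additional non-degeneracy or convexity assumptions.

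In this note we give a simpler proof of Schneider's theorem. It treats all $p\geq1$ at once and does not use the existence theorems just mentioned.

\subsection{Finding the binding orbit}
A criterion of Hryniewicz and Salom\~ao, Theorem~\ref{thm:criterion} below, says that a $p$-unknotted orbit with self-linking number $-1/p$, if there is one, binds an open book of the desired kind. As in \cite{Sch}, we quote this criterion, and the problem is to produce the orbit.

In \cite{HS,Sch} the orbit comes from degenerating a family of holomorphic planes in a cobordism between lens spaces. The planes are asymptotic to a $p$-fold iterate, so the limit may contain multiple covers, and these require their own index analysis. One must then show that the bottom plane projects to an embedding and that its boundary has multiplicity exactly $p$. In the revised arXiv version of \cite{Sch}, the first point uses the equivariant isotopy theorem of Freedman and Luo \cite{FL} and intersection theory for holomorphic buildings \cite{Sie,CW}. The second uses the dynamical characterization of lens spaces \cite{HLS}.

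None of these steps is needed here. We lift the flow to a starshaped hypersurface in $\C^2\subset\CP^2$ and stretch the neck along it. The generator $g$ of $\Z_p$ is a scalar matrix, so \emph{it fixes every point of the line at infinity}. This has two consequences.

\begin{itemize}
\item We may take any $g$-invariant almost complex structure and choose generically a fixed point $o$ at infinity. The limit of lines through $o$ then consists, outside the hypersurface, of a single plane $C$. It is asymptotic to an orbit $K$ of index $3$, which turns out to be unknotted with self-linking number $-1$.
\item The planes $C$ and $gC$ meet at $o$. If $gK\neq K$, then
\[
1=C\cdot gC+\lk(K,gK),
\]
and so $\lk(K,gK)\leq0$. But $K$ bounds a global surface of section, and hence links positively with every other closed orbit.
\end{itemize}
Therefore $gK=K$, and $K$ descends to the required orbit in $L(p,1)$.

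Stretching lines through a point at infinity is the method of \cite{HWZ03}. Frauenfelder and Kang \cite{FK} adapted it to hypersurfaces invariant under complex conjugation and found a symmetric binding of index $3$ or $4$. The winding argument in Step~2 below and the approximation by non-degenerate forms come from \cite{HWZ2,HWZ98}, and are also used in \cite{HS,Sch}. To our knowledge, what is new is the choice of a generic fixed point and the linking argument for the symmetry of $K$.

\subsection{Basic concepts and main result}
Let $\lambda_0=\frac12\sum_{j}(x_j\,dy_j-y_j\,dx_j)$ be the Liouville form on $\C^2$, and put
\[
g(z_1,z_2)=(e^{2\pi i/p}z_1,e^{2\pi i/p}z_2).
\]
The map $g$ preserves $\lambda_0$ and generates a free $\Z_p$-action on the unit sphere $S^3$. The quotient is $L(p,1)$, with contact structure $\xi_{\rm std}=\ker\lambda_0$. In particular $L(1,1)=S^3$. A contact form on $L(p,1)$ is \emph{dynamically convex} if all its contractible closed Reeb orbits have Conley--Zehnder index $\mu_{CZ}\geq3$. We identify a simple closed orbit with the oriented knot that it traces.

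\begin{definition}
A \emph{$p$-disk} for a knot $P$ is an immersion of the closed disk $\D$ that embeds the interior in the complement of $P$ and restricts to a $p$-fold covering $\partial\D\to P$. If one exists, $P$ is \emph{$p$-unknotted}. A $p$-disk for a closed Reeb orbit $P$ is a \emph{rational disk-like global surface of section} if its interior is transverse to the flow and is met infinitely often, in both time directions, by every trajectory other than $P$. A \emph{rational open book decomposition} with binding $P$ and disk-like pages is a fibration $L(p,1)\setminus P\to S^1$ whose fibers are the interiors of $p$-disks for $P$.
\end{definition}

\begin{theorem}[Schneider \cite{Sch}]\label{thm:main}
Let $\lambda$ be a dynamically convex contact form defining $\xi_{\rm std}$ on $L(p,1)$. Then some $p$-unknotted closed Reeb orbit $P$ of $\lambda$ satisfies $\mu_{CZ}(P^p)=3$ and binds a rational open book decomposition, all of whose pages are rational disk-like global surfaces of section.
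\end{theorem}

\section{Preliminaries}

This section states the known results that we use. Throughout, $\alpha=f\lambda_0$, with $f>0$, is a contact form on $S^3$, $X_\alpha$ is its Reeb vector field, $\xi=\ker\alpha$, and $\pi_\xi:TS^3\to\xi$ is the projection along $X_\alpha$.

\subsection{The Conley--Zehnder index}
On $S^3$ we compute indices in a global trivialization of $\xi$. If $\alpha$ is the lift of a form $\lambda$ on $L(p,1)$, then the contractible closed orbits of $\lambda$ are the projections of the closed orbits of $\alpha$, with the same indices. The index of possibly degenerate orbits is the one of \cite[Section~3]{HWZ98}. It is lower semicontinuous under $C^\infty$-convergence of contact forms and orbits, and it satisfies
\begin{equation}\label{eq:iterate}
\mu_{CZ}(K)\geq3\quad\Longrightarrow\quad\mu_{CZ}(K^m)\geq 2m+1\quad\text{for all }m\geq1.
\end{equation}

\subsection{The rational self-linking number}
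Let $v$ be an oriented $p$-disk for a transverse knot $P\subset L(p,1)$. Push the loop $v|_{\partial\D}$ off $P$ along a nowhere vanishing section of $v^*\xi_{\rm std}$. The intersection number of the resulting loop with $v$, divided by $p^2$, is the \emph{rational self-linking number} $\slk(P)$. For $p=1$ it is the usual self-linking number.

\begin{theorem}[Hryniewicz--Salom\~ao {\cite[Corollary~1.8]{HS}}; Hryniewicz \cite{Hry} for $p=1$]\label{thm:criterion}
For a dynamically convex contact form on $L(p,1)$, $p\geq1$, any $p$-unknotted closed Reeb orbit with self-linking number $-1/p$ binds a rational open book decomposition whose pages are rational disk-like global surfaces of section.
\end{theorem}

The next lemma is a consequence of the loop theorem. We prove it in Appendix~\ref{app:descent}.

\begin{lemma}\label{lem:descent}
Let $K\subset S^3$ be a $g$-invariant transverse unknot with $\slk(K)=-1$. Then $P=K/\Z_p\subset L(p,1)$ is $p$-unknotted and $\slk(P)=-1/p$.
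\end{lemma}

\subsection{Pseudo-holomorphic curves}
Assume now that $\alpha$ is non-degenerate. A $d\alpha$-compatible complex structure on $\xi$ extends to an $\R$-invariant almost complex structure $\tilde J$ on $\R\times S^3$ with $\tilde J\partial_a=X_\alpha$, where $a$ is the $\R$-coordinate. By a \emph{curve} we mean a non-constant pseudo-holomorphic sphere with finitely many punctures and finite Hofer energy, in $\R\times S^3$ or in a $4$-manifold with an end of this form. At each puncture a curve converges to a closed Reeb orbit, its \emph{asymptotic limit} \cite{HWZ1}. Every curve is a branched cover of a somewhere injective one \cite{HWZ2}.

We use positivity of intersections \cite{McD,MW} in the following two forms.
\begin{itemize}
\item[(P1)] Two curves with different images meet in isolated points. Each of these counts positively, and so persists under small perturbations.
\item[(P2)] A somewhere injective curve that is a $C^\infty_{\rm loc}$-limit of pseudo-holomorphic embeddings is embedded.
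\end{itemize}

By Stokes' theorem, every curve $\tilde u=(a,u)$ in $\R\times S^3$ has a positive puncture. Suppose it has exactly one, with limit $K$, and let $K_1,\dots,K_m$ be its negative limits. Their periods are at most that of $K$. If $\pi_\xi\circ du\equiv0$, then $\tilde u$ covers a trivial cylinder, that is, the product of $\R$ and a closed orbit. Otherwise $\pi_\xi\circ du$ has finitely many zeros, all positive, and their algebraic count satisfies
\begin{equation}\label{eq:wind}
0\leq\wind_\pi(\tilde u)\leq\Big\lfloor\frac{\mu_{CZ}(K)}2\Big\rfloor-1-\sum_{i=1}^m\Big(\Big\lceil\frac{\mu_{CZ}(K_i)}2\Big\rceil-1\Big).
\end{equation}
These facts are from \cite{HWZ2}. The following lemma also goes back to \cite{HWZ2}; a proof is included in Appendix~\ref{app:plane}.

\begin{lemma}\label{lem:plane}
Let $\tilde u:\C\to\R\times S^3$ be an embedded finite energy plane with $\wind_\pi(\tilde u)=0$ whose asymptotic limit $K$ is simple. Then $K$ is unknotted and $\slk(K)=-1$.
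\end{lemma}

Finally, let $C$ be an embedded curve in a $4$-manifold with a negative cylindrical end. Let $\mu_1,\dots,\mu_k$ be the indices of its asymptotic limits, and let $\nu(C)$ be the number of them that are even. The Fredholm index of $C$ is
\begin{equation}\label{eq:index}
\ind(C)=k-2+2c_1(C)-\sum_{i=1}^k\mu_i,
\end{equation}
where $c_1(C)$ is the Chern number of the ambient tangent bundle over $C$, relative to the trivialization of $\xi$. The next statement is the punctured version of the automatic transversality of \cite{Gro,HoLS}. It involves no genericity assumption.

\begin{theorem}[Wendl {\cite[Theorem~1]{Wen}}]\label{thm:automatic}
Consider the moduli space of unparametrized curves with the same asymptotic limits as $C$.
\begin{itemize}
\item[(i)] If $\ind(C)\geq\nu(C)$, then $C$ is regular, so the moduli space is a smooth manifold of dimension $\ind(C)$ near $C$.
\item[(ii)] If $\ind(C)+\nu(C)\leq0$, then the linearized operator at $C$ is injective modulo reparametrizations, so $C$ is isolated in the moduli space.
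\end{itemize}
\end{theorem}

In the notation of \cite{Wen} we have $Z(du)=0$ and $2c_N=\ind(C)-2+\nu(C)$. Thus (i) is the criterion $\ind>c_N$, and (ii) is the kernel bound for $\ind\leq0$ and $c_N<0$.

\section{Proof of main result}

\subsection{The non-degenerate case}

\begin{proposition}\label{prop:nondeg}
Let $\alpha=f\lambda_0$ be a $g$-invariant non-degenerate contact form on $S^3$, and let $A>\pi\max f$. Suppose that all closed orbits of period at most $A$ have index at least $3$. Then there is a simple closed orbit $K$ of period at most $A$ such that
\begin{itemize}
\item[(a)] $\mu_{CZ}(K)=3$;
\item[(b)] $K$ is unknotted and $\slk(K)=-1$;
\item[(c)] either $gK=K$ or $\lk(K,gK)\leq0$.
\end{itemize}
\end{proposition}

Let $\omega$ be the Fubini--Study form on $\CP^2$ for which lines have area $A$, and let $L$ be the line at infinity. The map $z\mapsto[\sqrt{A/\pi-|z|^2}:z_1:z_2]$ identifies the ball $\{\pi|z|^2<A\}$ symplectically with $\CP^2\setminus L$. Under this identification $g$ extends to a holomorphic symplectomorphism of $\CP^2$ that fixes $L$ pointwise.

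Identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by $(a,x)\mapsto\sqrt{e^af(x)}\,x$, so that $\lambda_0=e^a\alpha$. The starshaped domain $X=\{0\}\cup\{a\leq0\}$ lies in the ball. Hence $W=\CP^2\setminus\{0\}$ has the negative cylindrical end $(-\infty,0]\times S^3$.

Choose a $g$-invariant $\tilde J$ as above. Then choose a $g$-invariant $\omega$-compatible almost complex structure $J$ on $W$ that equals $\tilde J$ near $\{a\leq0\}$ and is standard near $L$. This is possible because $\Z_p$ acts freely on $W\setminus L$, so we can interpolate in the quotient.

The \emph{degree} of a curve $C$ in $(W,J)$ is $\deg C=C\cdot L$. If $T_1,\dots,T_k$ are the periods of its asymptotic limits, then Stokes' theorem gives
\begin{equation}\label{eq:area}
\sum_i T_i\leq\int_{C\cap\{a\leq0\}}\omega\leq\int_C\omega=A\deg C.
\end{equation}
Since curves have positive area, they have positive degree. Let $\M$ be the space of embedded curves of degree one in $(W,J)$ with at least one puncture.

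\begin{lemma}\label{lem:point}
There is a point $o\in L$ such that every $C\in\M$ through $o$ is a plane whose asymptotic limit has index $3$.
\end{lemma}

\begin{proof}
Let $C\in\M$. Its limits have period at most $A$ by \eqref{eq:area}, so their indices $\mu_1,\dots,\mu_k$ are at least $3$. Since $S^3$ is simply connected, the trivialization of $TW$ along the ends of $C$ is homotopic to one that extends over $X$. Therefore $c_1(C)=3$, as for a line, and \eqref{eq:index} becomes
\[
\ind(C)=4-\sum_{i=1}^k(\mu_i-1),\qquad
\ind(C)+\nu(C)=4-2\sum_{i=1}^k\Big\lfloor\frac{\mu_i-1}2\Big\rfloor.
\]
If $k\geq2$, or if $k=1$ and $\mu_1\geq5$, then $C$ is isolated by Theorem~\ref{thm:automatic}(ii). If $k=1$ and $\mu_1=4$, then $\ind(C)=\nu(C)=1$, and $\M$ is a $1$-manifold near $C$ by Theorem~\ref{thm:automatic}(i).

Each $C\in\M$ meets the $J$-holomorphic sphere $L$ in exactly one point, transversally, so this point depends smoothly on $C$. As $\M$ is second countable, the curves of the types just listed meet $L$ in a countable union of points and smooth arcs. This set has measure zero, and we take $o$ outside it.
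\end{proof}

\subsubsection{Stretching the neck}
Let $J_0$ be an $\omega$-compatible almost complex structure on $X$ that equals $\tilde J$ near $\partial X$. Define an $\omega$-compatible structure $J_n$ on $\CP^2$ to be $J$ outside $e^{-n}X$, and the push-forward of $J_0$ under $z\mapsto e^{-n}z$ on $e^{-n}X$. Thus $J_n=\tilde J$ on the neck $[-2n,0]\times S^3$.

Since $\alpha$ has only countably many closed orbits, some $x\in S^3$ lies on none of them. By Gromov's theorem \cite{Gro}, for any $\omega$-compatible structure on $\CP^2$, any two points lie on an embedded holomorphic sphere of degree one. Let $\ell_n$ be such a $J_n$-holomorphic sphere through $o$ and $(-n,x)$.

By the SFT compactness theorem \cite{BEHWZ,CM}, a subsequence of $\ell_n$ converges to a connected stable holomorphic building of genus zero. It has a top level in $(W,J)$, finitely many middle levels in $(\R\times S^3,\tilde J)$, and a possibly empty bottom level in the completion of $X$. The negative limits of each level are the positive limits of the next. Away from nodes, each component is a $C^\infty_{\rm loc}$-limit of pieces of $\ell_n$, suitably translated in $a$. The rest of $\ell_n$ converges to the nodes and to the cylinders over the asymptotic limits.

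In our case there is at least one middle level, because $(-n,x)$ moves away from both ends of the neck and $x$ lies on no asymptotic limit. Stability means that each constant component carries at least three nodes, and that no middle level is a union of trivial cylinders without nodes. Since the genus is zero, a level with a single non-constant component therefore has no nodes and no other components.

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
\emph{Step 1: the top level.} The top level has total degree one, and every curve in $W$ has positive degree. So this level is a single somewhere injective curve $C$ of degree one. It passes through $o$, it is embedded by (P2), and it has a puncture because the building is connected. By Lemma~\ref{lem:point}, $C$ is a plane asymptotic to an orbit $K$ of index $3$. The period of $K$ is at most $A$ by \eqref{eq:area}. The simple orbit underlying $K$ then has index at least $3$, so $K$ is simple by \eqref{eq:iterate}. This proves (a).

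\emph{Step 2: the next level.} The first middle level has exactly one positive puncture, with limit $K$. It therefore consists of a single curve $\tilde u$, which is not a trivial cylinder by stability. Since $K$ is simple, $\tilde u$ is somewhere injective, and so it is embedded by (P2). Its $m$ negative limits have period at most $A$, hence index at least $3$. Now \eqref{eq:wind} gives
\[
0\leq\wind_\pi(\tilde u)\leq-m.
\]
Thus $\tilde u$ is a plane with $\wind_\pi(\tilde u)=0$, and (b) follows from Lemma~\ref{lem:plane}.

\emph{Step 3: the symmetry.} Suppose that $gK\neq K$, so that these two orbits are disjoint. Then $gC$ is a $J$-holomorphic plane asymptotic to $gK$, and $gC\neq C$. For $s\ll0$, the parts of $C$ and $gC$ in $\{a\leq s\}$ are half-cylinders lying over disjoint tubular neighborhoods of $K$ and $gK$. Replace them by compact surfaces in the $4$-ball $\{0\}\cup\{a\leq s\}$ with the same boundaries. These two surfaces have intersection number $\lk(K,gK)$, and the resulting closed surfaces in $\CP^2$ have degree one. Hence
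\[
1=C\cdot gC+\lk(K,gK),
\]
where $C\cdot gC$ counts the intersections of the two planes. Both planes contain $o=g(o)$, so $C\cdot gC\geq1$ by (P1). This proves (c).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=f\lambda_0$ be the lift of $\lambda$ to $S^3$. It is $g$-invariant and dynamically convex. We may assume that $f>0$, since complex conjugation descends to $L(p,1)$ and changes the sign of $\lambda_0$. Fix $A>\pi\max f$.

Non-degenerate contact forms are dense \cite[Proposition~6.1]{HWZ98}. Approximating on $L(p,1)$ and lifting, we obtain $g$-invariant non-degenerate forms $\alpha_n=f_n\lambda_0$ with $f_n\to f$ in $C^\infty$. By the Arzel\`a--Ascoli theorem, any sequence of closed $\alpha_n$-orbits of period at most $A$ has a subsequence converging in $C^\infty$ to a closed $\alpha$-orbit. Lower semicontinuity of the index then shows that $\alpha_n$ satisfies the hypotheses of Proposition~\ref{prop:nondeg} for large $n$.

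Let $K_n$ be the orbits given by the proposition, and pass to a subsequence converging to a closed $\alpha$-orbit $K$. By lower semicontinuity and dynamical convexity, $\mu_{CZ}(K)=3$. So $K$ is simple by \eqref{eq:iterate}. It is therefore transversely isotopic to $K_n$ for large $n$, and hence is unknotted with $\slk(K)=-1$.

We claim that $gK=K$. If not, then $gK_n\neq K_n$ for large $n$, and
\[
\lk(K,gK)=\lk(K_n,gK_n)\leq0.
\]
On the other hand, by Theorem~\ref{thm:criterion} on $S^3$, $K$ is the oriented boundary of a disk-like global surface of section $D$. The flow crosses $D$ positively, because $\int_Dd\alpha=\int_K\alpha>0$. The orbit $gK$ meets $D$, so $\lk(K,gK)\geq1$. This contradiction proves the claim.

Thus $P=K/\Z_p$ is a simple closed orbit of $\lambda$ whose $p$-th iterate lifts to $K$, and $\mu_{CZ}(P^p)=3$. By Lemma~\ref{lem:descent}, $P$ is $p$-unknotted and $\slk(P)=-1/p$. Theorem~\ref{thm:criterion} provides the open book.
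\end{proof}

\begin{remark}
For $L(p,q)$ with $q\not\equiv1\pmod p$, the generator of $\Z_p$ fixes only two points of $L$. These need not be among the points given by Lemma~\ref{lem:point}, so the argument does not apply to those lens spaces.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:descent}}\label{app:descent}

Let $N\cong\R/\Z\times\D$ be a tubular neighborhood of $P$, and let $E$ be the closure of its complement. The preimage $\tilde E\subset S^3$ of $E$ is the exterior of the unknot $K$. The Seifert longitude of $K$ is essential in $\partial\tilde E$ and contractible in $\tilde E$. Its projection shows that $\pi_1(\partial E)\to\pi_1(E)$ is not injective. By the loop theorem \cite[Chapter~4]{Hem}, there is a properly embedded disk $\Delta\subset E$ whose boundary is essential in $\partial E$.

A lift of $\Delta$ is a disk in $\tilde E$ bounded by an essential simple closed curve, which must be a Seifert longitude. This curve runs once along $K$, so $\partial\Delta$ runs $p$ times along $P$. After an isotopy, $\Delta$ is radial near $\partial N$ and $\partial\Delta=\{(pt,e^{2\pi imt}):t\in\R/\Z\}$, with $\gcd(p,m)=1$. Attaching the annulus $(r,t)\mapsto(pt,re^{2\pi imt})$, $0\leq r\leq1$, turns $\Delta$ into a $p$-disk $v$ for $P$.

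The map $v$ has $p$ lifts to $S^3$, and each is a Seifert disk for $K$. The push-off of $v|_{\partial\D}$ that defines $\slk(P)$ lifts to a push-off $K'$ of $K$ with $\lk(K',K)=\slk(K)=-1$. Its intersections with $v$ correspond to those of $K'$ with the $p$ lifts of $v$. Hence $\slk(P)=-p/p^2=-1/p$. \qed

\section{Proof of Lemma~\ref{lem:plane}}\label{app:plane}

Write $\tilde u=(a,u)$. The function $a$ is proper and bounded below. Since $\wind_\pi(\tilde u)=0$, the map $\pi_\xi\circ du:T\C\to u^*\xi$ is an orientation-preserving isomorphism. In particular $u$ is an immersion.

First, $u$ is injective near infinity. Put $z=e^{2\pi(s+it)}$, and take tubular coordinates $(\theta,w)\in\R/\Z\times\R^2$ around $K$. Since $K$ is simple, the asymptotic formula of \cite{HWZ1} reads
\[
\theta=t+\theta_0+o(1),\qquad w=e^{\eta s}\big(h(t)+o(1)\big)\qquad\text{as }s\to\infty.
\]
Here $\eta<0$, the function $h$ has no zeros, and the errors tend to zero with their derivatives. For large $s$ we may thus use $(s,\theta)$ as coordinates on the domain. In these coordinates $\partial_s|w|^2=e^{2\eta s}(2\eta|h|^2+o(1))<0$, which gives the claim.

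Next, $u$ is injective. Consider the set
\[
I=\{c\geq0:\ u(z)=u(z')\text{ and }a(z)=a(z')+c\text{ for some }z\neq z'\}.
\]
As $\tilde u$ is embedded, $0\notin I$. For $c>0$ the planes $(a,u)$ and $(a+c,u)$ have different images, since their lowest levels differ. So $I$ is open by (P1). It is also closed. Indeed, while $c$ stays bounded, neither $z$ nor $z'$ can tend to infinity, for then both would, and $u$ is injective there. Nor can they converge to the same point, because $u$ is an immersion. Since $[0,\infty)$ is connected, $I$ is empty.

For large $R$, then, $F=u(\{|z|\leq R\})$ is an embedded disk. Its boundary is $C^1$-close to $K$, hence transversely isotopic to $K$, and so $K$ is unknotted. Write $z=x+iy$ and $r=|z|$. The Seifert framing of $\partial F$ is represented by $\pi_\xi\,\partial_ru$. The section $\pi_\xi\,\partial_xu$ of $\xi|_F$ has no zeros, and it winds $-1$ times relative to $\pi_\xi\,\partial_ru$ along $\partial F$. Therefore $\slk(K)=-1$. \qed

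\end{document}
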